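# Covariant large-scale perturbation dynamics to all orders, with several fluids and collisionless matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the nonlinear Einstein equations on large scales for any number of barotropic fluids and collisionless species, massive or massless. The matter emerges from an isotropic big bang with analytic inhomogeneities of arbitrary amplitude in curvature and composition. The gradient expansion is proved to converge up to a fixed fraction of horizon crossing. For adiabatic data we obtain a formula for the covariant comoving density gradient which includes the anisotropic stress and has a rigorous remainder. Its time dependence is a geometrically convergent series of closed time integrals. For radiation, dust and massless neutrinos the series reduces to a single integral of elementary functions.

## I. Introduction

The inhomogeneities from which cosmic structure formed spent most of their early history outside the horizon. Their evolution in that regime is therefore a basic part of cosmological perturbation theory [1].

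In the covariant approach [2] they are described by the spatial gradient of the energy density seen by a comoving observer. Zimdahl and Pavón [3] used a conserved quantity to express this variable as a closed time integral over the background. Their formula is linear and applies to a flat universe with one perfect fluid or scalar field. The neglected gradient terms are not estimated, and multifluid models are left for later work.

Nonlinear results rest on the gradient expansion [4,5]. It has yielded nonlinear conserved quantities [6] and low-order solutions for several fluids [7,8]. The closest result is Weinberg's nonlinear adiabatic solution [9]. He finds its tensor structure at second order in gradients for general matter, and its time dependence when the anisotropic stress vanishes.

Two problems remain.

First, the anisotropic stress does not vanish in our universe, because neutrinos stream freely. Even in linear theory, the large-scale solution through matter–radiation equality has been treated iteratively [10] or in powers of the neutrino fraction [11]. A recent nonlinear treatment of the anisotropic stress of a gauge field is at zeroth order in gradients [12].

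Second, these expansions are formal. The rigorous constructions of isotropic singularities by Anguige and Tod [13] and Anguige [14] allow smooth data. However, they concern a single fluid with a linear equation of state, or massless particles alone, and they are local in time.

Here we address both problems. We prove that the gradient expansion converges to an exact solution for mixtures of fluids with general equations of state and collisionless particles of any mass. Spatial curvature and density isocurvature modes of finite amplitude are included. We then derive the nonlinear density formula, with the integral of Ref. [3] as its first term.

Our data are analytic and our pressures nonnegative. Decaying modes and inflationary epochs, which Ref. [3] treats at linear order, are not covered. The use of synchronous evolution from the singularity, with the constraints verified afterwards, follows Ref. [15]. The majorant technique goes back to Nagumo [16]. The additional ingredient is a bound on the homogeneous modes that is uniform through all changes of the equation of state.

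Section II sets out the equations and assumptions. Section III constructs the solution and derives the density formula. Section IV evaluates it in different epochs, and Sec. V summarizes.

## II. Basic relations for fluids and collisionless matter

The medium consists of finitely many fluids and collisionless species which interact only through gravity. Tightly coupled components count as one fluid. We write

$$ds^2=-dt^2+\epsilon^{-2}\gamma_{ij}\,dx^idx^j \tag{1}$$

and refer all spatial components to the basis $\epsilon\partial_i$. Thus $\epsilon$ is a comoving wavenumber and counts gradients.

Let $K^i_j=\frac12\gamma^{ik}\dot\gamma_{kj}$, with trace $K$. Let $e$, $J_i$, $S^i_j$ be the total energy density, momentum density and stress in the normal frame. Einstein's equations are

$$\dot K^i_j+KK^i_j+\epsilon^2R^i_j[\gamma]=\kappa\left[S^i_j+\tfrac12(e-S^k_k)\delta^i_j\right]+\Lambda\delta^i_j , \tag{2}$$

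$$\begin{aligned}
\mathcal C&\equiv\tfrac12\left(\epsilon^2R+K^2-K^i_jK^j_i\right)-\kappa e-\Lambda=0,\\
\mathcal M_i&\equiv\epsilon\left(\partial_iK-\nabla_jK^j_i\right)-\kappa J_i=0 .
\end{aligned} \tag{3}$$

Fluid $A$ has number density $n$, energy density $\rho_A(n)$, enthalpy $h_A=d\rho_A/dn$ and pressure $p_A=nh_A-\rho_A$. We suppress the label $A$ and denote by $\pi_i$ the spatial part of $h$ times the four-velocity. Put

$$\Gamma=\left(1+\gamma^{ij}\pi_i\pi_j/h^2\right)^{1/2},\qquad V^i=\frac{\gamma^{ij}\pi_j}{h\Gamma}.$$

The fluid equations are

$$\begin{aligned}
(\sqrt\gamma\,n\Gamma)^{\displaystyle\cdot}+\epsilon\,\partial_i(\sqrt\gamma\,n\Gamma V^i)&=0,\\
\dot\pi_i+\epsilon\,\partial_i(h\Gamma)&=\epsilon V^j(\partial_i\pi_j-\partial_j\pi_i).
\end{aligned} \tag{4}$$

The fluid contributes $nh\Gamma^2-p$ to $e$, $n\Gamma\pi_i$ to $J_i$, and $n\pi^i\pi_j/h+p\,\delta^i_j$ to $S^i_j$.

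A collisionless species of mass $m\ge0$ has a distribution function $f(t,x,q_i)$. With $\omega=(m^2+\gamma^{ij}q_iq_j)^{1/2}$, it obeys

$$\dot f+\epsilon\left(\frac{\partial\omega}{\partial q_i}\,\partial_if-\partial_i\omega\,\frac{\partial f}{\partial q_i}\right)=0 . \tag{5}$$

Its contribution to $(e,J_i,S_{ij})$ is $\gamma^{-1/2}\int f\,(\omega,\,q_i,\,q_iq_j/\omega)\,d^3q$. Sums over species are understood.

Let $u^a$ be the unit timelike eigenvector of the total energy-momentum tensor. Let $\rho$ and $p$ be the energy density and isotropic pressure in its frame. The covariant density variable is

$$D_i=\frac{(\delta_i^b+u_iu^b)\nabla_b\rho}{\rho+p}. \tag{6}$$

The factor $a$ in the definition of Ref. [3] is supplied here by the comoving basis.

The data at the big bang are a Riemannian metric $\hat g_{ij}(x)$, abundances $N_A(x)>0$, and distributions $F(x,\hat q)\ge0$ with $\hat q=(\hat g^{ij}q_iq_j)^{1/2}$. They are real analytic near a closed coordinate ball $\Sigma$ with centre $x_*$. No smallness is required.

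For $\epsilon=0$, Eqs. (2)–(5) are solved by

$$\gamma_{ij}=a^2(t,x)\,\hat g_{ij},\quad n_A=\frac{N_A}{a^3},\quad \pi_i=0,\quad f=F,\quad 3H^2=\kappa\bar\rho(a,x)+\Lambda . \tag{7}$$

Here $H=\dot a/a>0$ and $a(0,x)=0$. A bar denotes evaluation on this solution, and $\bar\rho_c$ is the collisionless part of $\bar\rho$. We define

$$\eta(t)=\int_0^t\frac{dt'}{a(t',x_*)},\qquad \lambda=\epsilon\eta,\qquad \theta=\frac{t\dot\eta}{\eta}. \tag{8}$$

So $\lambda$ is the ratio of the horizon to the length scale of the data.

A prime will mean evaluation at an earlier time $t'\le t$. Positive constants $c,C$ are independent of $t$, $t'$, $x$ and $\epsilon$. The sign $\asymp$ means equality up to such constants. We make four assumptions.

* **(A1)** $\rho_A>0$ and $0\le p_A\le w\rho_A$ for a fixed $w\in[1/3,1)$. The squared sound speed $c_A^2=d\ln h_A/d\ln n$ extends to a bounded holomorphic function of $\ln n$ in a strip around the real axis.
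* **(A2)** $F$ is holomorphic for complex $x$ near $\Sigma$ and $\hat q$ in a sector around the positive axis, where $|F|\le C|\hat q|^{-1}(1+|\hat q|)^{-4}$. For no $x\in\Sigma$ does $F(x,\cdot)$ vanish identically.
* **(A3)** $\Lambda\ge0$ and $0<t<t_1$. If $\Lambda=0$ we allow $t_1=\infty$. Otherwise $t_1$ is finite but arbitrary.
* **(A4)** For some $\beta\in(0,1)$, each fluid satisfies $(a\bar h_A)'/(a\bar h_A)\le C(\eta/\eta')^\beta$ at $x_*$.

Fermi–Dirac distributions satisfy (A2). Condition (A4) limits the growth of relative velocities. It holds whenever $c_A^2\le1/3$, since $d\ln(a\bar h_A)/d\ln a=1-3c_A^2$. A photon–baryon fluid, cold dark matter and massive neutrinos are therefore admissible.

We need some elementary estimates. Put $H_\rho^2=\kappa\bar\rho/3$. Since $0\le\bar p\le w\bar\rho$,

$$a^3H_\rho^2\ \text{ is nonincreasing},\qquad a^{3(1+w)}H^2\ \text{ is nondecreasing}. \tag{9}$$

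The first property gives $t\le2/(3H_\rho)$ and, at $x_*$, $t/a\le\eta\le2/(aH_\rho)$. From $(1/H)^{\displaystyle\cdot}\le3$ we get $Ht\ge1/3$. By (A3), $H\asymp H_\rho$. Hence

$$\begin{gathered}
Ht\asymp1,\qquad \kappa\bar\rho\,t^2\asymp1,\qquad \eta\asymp t/a(t,x_*),\qquad c\le\theta\le1,\\
a^3/t\to0\quad(t\to0).
\end{gathered} \tag{10}$$

These estimates also show that (A4) holds for any fluid that always carries at least a fixed fraction of $\bar\rho$. For such a fluid $a\bar h_A\asymp a^2/\eta^2$, while $\eta/\eta'\le C(a/a')^{(1+3w)/2}$. The exponent $2-4/(1+3w)<1$ then suffices.

Call a function *regular* if it is smooth in $t$, holomorphic in its other arguments on a fixed complex neighbourhood, and bounded there uniformly in $t$.

**Lemma 1.** *The functions $a(t,x)/a(t,x_*)$, $\bar h_A(t,x)/\bar h_A(t,x_*)$, $tH$, $t^2\bar\rho$ and their reciprocals are regular. So are $t^2\bar\rho_A$ and $\bar c_A^2$.*

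*Proof.* Fix $x_0\in\Sigma$ and $a_0>0$. The ratio $\bar\rho(a_0e^z,x)/\bar\rho(a_0,x_0)$ is holomorphic and uniformly bounded when $|z|+|x-x_0|$ is below a fixed radius. For the fluids this follows by integrating $c_A^2$ and then $d\rho_A/d\ln n=nh_A$, using $nh_A\le2\rho_A$ on the real axis. For the particles it follows from (A2), since each real density is $\asymp a_0^{-4}(1+a_0m)$.

By Cauchy's estimate the ratio is $1+O(|z|+|x-x_0|)$. The same then holds for the corresponding ratios of $H$ and of $t(a,x)=\int_0^ada/(aH)$. Moreover $\partial\ln t/\partial z=1/(Ht)\ge c$ at the base point.

The implicit function theorem therefore solves $t(a_0e^z,x)=t(a_0,x_0)$ on a ball of fixed radius, with $z=O(|x-x_0|)$. These local extensions agree at real points and hence fit together. Finitely many balls cover $\Sigma$, and the stated bounds follow from (10). ∎

## III. Solving the nonlinear large-scale dynamics

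### A. Homogeneous modes

Set $\epsilon=0$ and fix a real $x$. Perturb the metric to $a^2(\hat g_{ij}+2\psi\hat g_{ij}+2\chi_{ij})$, with $\chi_{ij}$ tracefree. Keep $\sqrt\gamma\,n\Gamma$, $\pi_i$ and $f$ fixed.

On the matter, $\psi$ acts as a change of $\ln a$. The tracefree part affects only the particle stress, through $\delta\gamma^{ij}=-2a^{-2}\chi^{ij}$. Let $c_q=\hat q/(a\bar\omega)$ be the particle speed. Varying $\gamma^{ik}q_kq_j/\omega$ and averaging over directions gives $\bar\omega\left(-\frac23c_q^2+\frac2{15}c_q^4\right)\chi^i_j$. Thus $\kappa\,\delta S^i_j=-M^2\chi^i_j$, where

$$M^2=\frac{8\pi\kappa}{15a^3}\int_0^\infty F\,\bar\omega\,c_q^2\,(5-c_q^2)\,\hat q^2\,d\hat q\ \le\ \frac8{15}\,\kappa\bar\rho_c . \tag{11}$$

Equality holds for massless particles. This restoring stress is familiar from anisotropic cosmologies and from the damping of gravitational waves [17].

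The linearization of Eq. (2) is

$$\ddot\psi+6H\dot\psi=\frac\kappa2\,\frac{\partial(\bar\rho-\bar p)}{\partial\ln a}\,\psi,\qquad
(a^3\dot\chi_{ij})^{\displaystyle\cdot}+a^3M^2\chi_{ij}=0 . \tag{12}$$

**Lemma 2.** *Every solution $X$ of either equation in (12) obeys $|X|+t|\dot X|\le C\,(|X|+t|\dot X|)'$.*

*Proof.* Differentiating $\dot H+3H^2=\frac\kappa2(\bar\rho-\bar p)+\Lambda$ shows that $H$ solves the first equation. A basis of solutions is

$$\psi_1=\frac H{H'},\qquad \psi_2=H\int_{t'}^t\frac{(a^6H^2)'}{a^6H^2}\,dt .$$

By (9), $\psi_1\le1$ and $\psi_2\le Ht$. Since $t|\dot H|/H\le C$, both $t\dot\psi_1$ and $t\dot\psi_2$ are bounded. At $t'$ the matrix of data $(\psi,t\dot\psi)$ has determinant $H't'\ge1/3$. This proves the first case.

For the second equation, consider one component $\chi$ and suppose $M\ne0$. The integrand of $a^6M^2$ depends on time through $(a/\bar\omega)(5-c_q^2)$, which increases. Therefore

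$$\chi^2+\frac{(a^3\dot\chi)^2}{a^6M^2}$$

is nonincreasing. This bounds the solution with $\chi'=1$, $\dot\chi'=0$.

Now take $\chi'=0$ and $(t\dot\chi)'=1$. Until the first zero of $\dot\chi$, the quantity $a^3\dot\chi$ does not increase. Up to that time,

$$0\le\chi\le\frac{a'^3}{t'}\int_{t'}^t\frac{dt}{a^3}\le C ,$$

because $a^3H$ grows at least as $a^{3(1-w)/2}$. After that zero the nonincreasing quantity preserves the bound. If $M=0$, the first solution is constant and the last inequality holds throughout.

Finally, $\int_{t'}^ta^3M^2dt\le C\int_{t'}^ta^3H^2dt\le Ca^3H$. Integrating the equation once therefore bounds $t\dot\chi$. ∎

### B. The expansion and its convergence

We introduce unknowns $U=(y,b,s,\sigma_A,v_A,\varphi)$ by

$$\begin{gathered}
\gamma=a^2(\hat g+y),\qquad b=t\dot y,\qquad s_k=\lambda\,\partial_ky,\\
\sqrt\gamma\,n_A\Gamma_A=\sqrt{\hat g}\,N_A(1+\sigma_A),\qquad \pi_A=a\bar h_A\,v_A,\qquad f=F+\varphi .
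\end{gathered} \tag{13}$$

Let $\mathbb B_r$ be the Banach space of such collections which are holomorphic for $\mathrm{dist}(x,\Sigma)<r$ and $|\mathrm{Im}\,q|<r|\mathrm{Re}\,q|$. Its norm $\|\cdot\|_r$ is the supremum norm, with $\varphi$ weighted by $|q|(1+|q|)^4$.

Write $\partial$ for the operators $\partial_i$ and $q_j\,\partial/\partial q_i$. For $r_1<r_2\le1$, Cauchy's estimate gives

$$\|\partial U\|_{r_1}\le \frac{C\,\|U\|_{r_2}}{r_2-r_1}. \tag{14}$$

In the momentum variables one uses discs of radius $c(r_2-r_1)|q|$.

The evolution equations (2), (4) and (5) take the form

$$t\dot U=LU+\lambda G+\mathcal N(\lambda,U)+\mathcal Q(\lambda,U)\,\partial U . \tag{15}$$

Here $L$ and $G$ are bounded. The maps $\mathcal N$ and $\mathcal Q$ are bounded and holomorphic on a ball around the origin of $\mathbb C\times\mathbb B_r$. At the origin $\mathcal N$ vanishes to second order and $\mathcal Q$ to first order. All bounds are uniform in $t$ and in $r\le r_0$, for a small $r_0$.

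We verify this form equation by equation.

1. *Sources.* With $g=\hat g+y$, the fluid variables satisfy
$$\frac{n}{\bar n}\,\Gamma=(1+\sigma)\left(\frac{\det\hat g}{\det g}\right)^{1/2},\qquad \Gamma^2=1+\frac{\bar h^2}{h^2}\,g^{ij}v_iv_j .$$
By (A1) and the implicit function theorem, $n/\bar n$, $h/\bar h$ and $\Gamma$ are regular functions of $(x,y,\sigma,v)$, even in $v$. For the particles, $\mathrm{Re}\,(a\omega)^2\ge c(|a|^2m^2+|q|^2)$ when $r_0$ and $y$ are small. So $q_i/(a\omega)$ is regular, and the momentum integrals, taken over real $q$, converge. By Lemma 1, $t^2e$, $t^2S^i_j$ and $t^2J_i/a$ are bounded holomorphic functions of $U$.

2. *Metric.* We have $t\dot y=b$ and $t\dot s_k=\theta s_k+\lambda\partial_kb$. Equation (2), multiplied by $t^2$, gives $t\dot b$. Since $\epsilon t/a$ is $\lambda$ times a regular function, $\epsilon^2t^2R^i_j$ is a combination of $\lambda^2$, $\lambda s$, $ss$ and $\lambda\partial s$ with regular coefficients.

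3. *Fluids.* By Eq. (4), both $t\dot\sigma$ and $t\dot v+tH(1-3\bar c_A^2)v$ equal $\lambda$ times an expression which is affine in $\partial U$ with regular coefficients.

4. *Particles.* Equation (5) has the same structure, except for a product $\lambda\,\partial y\,\partial\varphi$. In this product only, we replace $\lambda\partial y$ by $s$.

The terms of degree zero in $(\lambda,U)$ cancel because (7) is a solution for $\epsilon=0$. Note that $G$ has no $s$-component.

Let $P(t,t')$ be the propagator of $t\dot U=LU$. It multiplies $s$ by $\eta/\eta'$ and $v_A$ by $(a\bar h_A)'/(a\bar h_A)$. It leaves $\sigma_A$ and $\varphi$ unchanged. On $(y,b)$ it solves Eqs. (12), with a source that is bounded and linear in $\sigma_A$ and $\varphi$.

For complex $x$, the coefficient matrix of the $(y,b)$ system differs by at most $Cr_0$ from its value at the nearest point of $\Sigma$. Lemma 2 and Gronwall's inequality bound its propagator by $C(t/t')^{Cr_0}$. Since $\theta\ge c$, this is at most $C(\eta/\eta')^\beta$ for small $r_0$. Integration over the source preserves this bound. Together with (A4) and Lemma 1 we obtain

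$$\|P(t,t')\|\le C\,\frac{\eta}{\eta'}\ \ \text{on }\mathbb B_r,\qquad
\|P(t,t')\|\le C\left(\frac\eta{\eta'}\right)^{\beta}\ \ \text{on }\{s=0\}. \tag{16}$$

We now seek $U=\sum_{n\ge1}\epsilon^nU_n$. The first coefficient is

$$U_1=\int_0^tP(t,t')\,\eta'G'\,\frac{dt'}{t'} .$$

Because $\beta<1$, the integral converges and $\|U_1\|\le C\eta$. After reducing $r_0$, the same bound holds for $\partial U_1$.

Substituting $U=\lambda(U_1/\eta+W)$ into Eq. (15) gives

$$t\dot W=(L-\theta)W+\lambda\left[\mathcal A(\lambda,W)+\mathcal B(\lambda,W)\,\partial W\right], \tag{17}$$

where $\mathcal B=\mathcal Q/\lambda$ and $\mathcal A=\mathcal N/\lambda^2+\mathcal B\,\partial U_1/\eta$. Both maps are bounded and holomorphic near the origin. By Cauchy's estimate and polarization, their Taylor terms of degree $i$ in $\lambda$ and $j$ in $W$ are multilinear maps of norm at most $C\varrho^{-i-j}$, for some $\varrho>0$.

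For $W=\sum_{n\ge1}\epsilon^nW_n$, Eq. (17) is solved by the recursion

$$U_{n+1}=\eta W_n=\int_0^tP(t,t')\,\eta'^2\left[\mathcal A+\mathcal B\,\partial W\right]'_{n-1}\frac{dt'}{t'} . \tag{18}$$

The bracket denotes the coefficient of $\epsilon^{n-1}$. It involves only $W_1,\dots,W_{n-1}$.

Define $\mathsf m(z)=\sum_{n\ge1}\mathsf m_nz^n$ by

$$\mathsf m=C_1\,z\,\frac{1+\mathsf m}{(1-z/\varrho)(1-\mathsf m/\varrho)} . \tag{19}$$

Its coefficients are nonnegative. By the implicit function theorem it has a positive radius of convergence. We claim that, for sufficiently large $C_1$,

$$\|W_n(t)\|_r\le \mathsf m_n\,\eta^n\,d^{-n},\qquad d=r_0-r,\quad 0<r<r_0 . \tag{20}$$

Assume this for all $j<n$. Equation (14) with $r_2=r+d/(j+1)$ gives

$$\|\partial W_j\|_r\le C(j+1)\,\mathsf m_j\,\eta^j\,d^{-j-1}.$$

Each term of the bracket in Eq. (18) contains at most one such derivative. Since $j+1\le n$ and $d\le1$, the bracket is bounded by $Cn\,\eta'^{\,n-1}d^{-n}$ times the coefficient of $z^{n-1}$ in the fraction in Eq. (19). By (16), the remaining time integral is at most

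$$C\int_0^t\eta'^{\,n}\,\frac{dt'}{t'}\le \frac{C\eta^n}{n}.$$

The factors $n$ cancel. Hence (20) follows with $C_1$ independent of $n$.

The series therefore converges in $\mathbb B_{r_0/2}$ for $|\epsilon|\eta\le\delta$, where $\delta>0$ does not depend on $t$. For small $\delta$ its sum stays in the domain of $\mathcal N$ and $\mathcal Q$. On any smaller spatial domain it satisfies the integrated form of Eq. (15), and it is thus smooth in $t>0$.

The difference $s-\lambda\partial y$ solves $t\dot X=\theta X$, so it is proportional to $\eta$. It is also $O(\eta^2)$, so it vanishes. We have solved Eqs. (2), (4) and (5).

The coefficients are unique among formal solutions with $\|U_n\|=O(\eta^n)$. Indeed, the lowest-order difference of two such solutions obeys $X(t)=P(t,t')X(t')$. By (16) it vanishes as $t'\to0$; for $n=1$ one uses $s_1=0$.

The equations are invariant under $(\epsilon,\pi_i,q_i)\to(-\epsilon,-\pi_i,-q_i)$. By uniqueness, $\gamma$, $e$ and $S^i_j$ are even in $\epsilon$, while $\pi_i$ and $J_i$ are odd.

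### C. The constraints

Equations (4) and (5) imply energy-momentum conservation. Equation (2) states that the spatial part of $G_{ab}+\Lambda g_{ab}-\kappa T_{ab}$ equals $\mathcal C\gamma_{ij}$. The Bianchi identity then gives

$$\dot{\mathcal C}+2K\mathcal C+\epsilon\nabla^i\mathcal M_i=0,\qquad
\dot{\mathcal M}_i+K\mathcal M_i+\epsilon\,\partial_i\mathcal C=0 . \tag{21}$$

The quantities $t^2\mathcal C$ and $t^2\mathcal M_i/a$ are bounded and holomorphic in $\epsilon$ for $|\epsilon|\eta<\delta$. Their $n$th Taylor coefficients are therefore $O(\eta^n)$. Both vanish at $\epsilon=0$.

Suppose $n\ge1$ is the lowest order at which either is nonzero. By Eq. (21), $a^6\mathcal C_n$ and $a^3\mathcal M_{i,n}$ are constant in time. But

$$a^6\mathcal C_n=O\!\left((a^3/t)^2\eta^n\right),\qquad a^3\mathcal M_{i,n}=O\!\left((a^3/t)\,\eta^{n-1}\right).$$

Both tend to zero as $t\to0$, by (10). This is a contradiction, so the constraints hold.

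It remains to check that $f\ge0$. Along a particle path, $|\dot x|$ and $|\dot q|/|q|$ are at most $C|\epsilon|\dot\eta$. For small $\delta$, a path traced back from $\Sigma$ stays in the domain and has a limit at $t=0$. Since $f$ is constant along it and $\varphi\to0$, $f$ equals a value of $F$.

We have proved the following.

**Theorem 1.** *Under (A1)–(A4) there are $r,\delta,C>0$ such that*

$$\|U_n(t)\|_r\le C\left(\frac{\eta(t)}{2\delta}\right)^n\qquad(n\ge1,\ 0<t<t_1). \tag{22}$$

*For real $\epsilon\neq0$, the gradient expansion converges in the whole region $x\in\Sigma$, $t<t_1$, $|\epsilon|\eta(t)\le\delta$. Its sum is an exact solution of Eqs. (2)–(5) with $f\ge0$. Truncation after order $J$ leaves an error of at most $2C(|\epsilon|\eta/2\delta)^{J+1}$.*

In particular,

$$\gamma_{ij}=a^2(t,x)\left[\hat g_{ij}+O(\lambda^2)\right],\qquad
\pi_{Ai}=-\epsilon\int_0^t\partial_i\bar h_A\,dt+a\bar h_A\,O(\lambda^3). \tag{23}$$

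The first relation is the separate-universe approximation, now with an error bound. The second gives the relative flows driven by inhomogeneous composition.

By uniqueness, the local solutions fit together on any compact analytic three-manifold. The range $|\epsilon|\eta\le\delta$ is optimal up to the value of $\delta$. To see this, take dust with $\Lambda=0$ and a round sphere for $\hat g$. The solution is the closed Friedmann model, which recollapses at a finite value of $\epsilon\eta$.

### D. The comoving density gradient

We now take adiabatic data: $N_A$ is constant and $F=F(\hat q)$, while $\hat g$ remains arbitrary. Then $a=a(t)$. Let $\hat R$ be the scalar curvature of $\hat g$, and $Z_{ij}$ its tracefree Ricci tensor.

The gradient terms in Eqs. (4) and (5) vanish at $U=0$. For Eq. (5) this is because $F$ and $\bar\omega$ depend on $(x,q)$ only through $\hat q$. Hence $G=0$ and $U_1=0$.

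At order $\epsilon^2$ the only source is the Ricci tensor. So $\sigma_A$, $v_A$ and $\varphi$ vanish at this order, and the tracefree part of Eq. (2) gives

$$\gamma_{ij}=a^2\left[\hat g_{ij}+2\epsilon^2\left(\psi\,\hat g_{ij}-\chi(t)\,Z_{ij}\right)+O(\lambda^4)\right], \tag{24}$$

$$(a^3\dot\chi)^{\displaystyle\cdot}+a^3M^2\chi=a,\qquad |\chi|+t|\dot\chi|=O(\eta^2). \tag{25}$$

By Lemma 2 this problem has at most one solution. It is constructed below.

At order $\epsilon^2$ the energy density changes by $-3(\bar\rho+\bar p)\psi$. Using $\hat\nabla_jZ^j_i=\partial_i\hat R/6$, the constraints (3) become

$$6\kappa(\bar\rho+\bar p)\psi+12H\dot\psi=-\frac{\hat R}{a^2},\qquad
\kappa J_i=\epsilon^3\partial_i\left(2\dot\psi+\tfrac16\dot\chi\hat R\right)+O(\epsilon^5). \tag{26}$$

The first relation integrates to $\psi=-\frac1{12}\hat R\,H\int_0^t(aH)^{-2}dt$.

Through order $\epsilon^3$ we have $\rho=e$ and $u_i=J_i/(\bar\rho+\bar p)$. Equation (6) then reads $D_i=-3\epsilon^3\partial_i\psi-3Hu_i$. On inserting Eqs. (26), $\psi$ drops out:

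$$D_i=\epsilon^3\,\frac{\Phi(t)\,\partial_i\hat R}{2\kappa a^2(\bar\rho+\bar p)}+O(\epsilon^5\eta^4),\qquad \Phi=1-a^2H\dot\chi . \tag{27}$$

The remainder is justified as follows. In the frame $(\partial_t,\,a^{-1}\epsilon\partial_i)$, the matrix $T^a{}_b/\bar\rho$ differs by $O(\lambda)$ from a diagonal one. The eigenvalue $-1$ of the latter is separated from the others by at least $1$. After reducing $\delta$, the quantities $\rho/\bar\rho$ and $u_i/a$ are therefore bounded and holomorphic in $\epsilon$. By Eq. (15), so is $t\dot\rho/\bar\rho$. Thus $\eta D_i$ is bounded, holomorphic and odd in $\epsilon$ for $|\epsilon|\eta\le\delta$. Cauchy's estimate gives the remainder in Eq. (27), uniformly in $t$.

To solve Eq. (25), put $Y=1-a^2M^2\chi$. The equation is then equivalent to $a^3\dot\chi=\int_0^taY\,dt$ together with

$$Y=1-\mathcal IY,\qquad
(\mathcal IY)(t)=a^2M^2\int_0^t\frac{dt'}{a^3(t')}\int_0^{t'}aY\,dt'' . \tag{28}$$

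The operator $\mathcal I$ preserves positivity. By (9), $H'\ge H_\rho(a/a')^{3/2}$ at all earlier times. Changing variables to the scale factor gives

$$\int_0^t\frac{dt'}{a^3}\int_0^{t'}a\,dt''\le\frac1{a^3H_\rho^2}\int_0^a\frac{da'}{a'^{5/2}}\int_0^{a'}a''^{\,3/2}da''=\frac2{5a^2H_\rho^2}.$$

With Eq. (11), the norm of $\mathcal I$ on bounded functions is at most

$$\alpha=\frac{16}{25}\,\sup_t\frac{\bar\rho_c}{\bar\rho}\ \le\ \frac{16}{25}. \tag{29}$$

The Neumann series for $Y$ thus always converges. The corresponding $\chi$ satisfies the bound in Eq. (25). This yields our central formula.

**Theorem 2.** *For adiabatic data satisfying (A1)–(A4), the exact solution of Theorem 1 has*

$$D_i=\frac{\epsilon^3\,\partial_i\hat R}{2\kappa a^2(\bar\rho+\bar p)}
\left[1-\frac Ha\int_0^ta\sum_{j=0}^\infty(-\mathcal I)^j1\;dt\right]+O(\epsilon^5\eta^4), \tag{30}$$

*uniformly for $t<t_1$ and $|\epsilon|\eta\le\delta$. The $j$th term of the series is bounded by $\alpha^j$.*

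The coefficient of $\partial_i\hat R$ is of order $\epsilon^3\eta^2$, so the remainder is smaller by a factor $\lambda^2$. The whole nonlinearity of the leading term is contained in $\hat R$.

## IV. Mode structure in different cosmological epochs

### A. Arbitrary equations of state

Let $\Phi_J$ be the bracket in Eq. (30) with the series cut off after $j=J$. Since $(a/H)^{\displaystyle\cdot}=a+\kappa a(\bar\rho+\bar p)/(2H^2)$,

$$\Phi_0=1-\frac Ha\int_0^ta\,dt=\frac{\kappa H}{2a}\int_0^t\frac{a(\bar\rho+\bar p)}{H^2}\,dt . \tag{31}$$

Without collisionless matter, $\Phi=\Phi_0$. In the notation of Ref. [3], $a^3(\bar\rho+\bar p)\propto a^{-3c_s^2}e^q$. Equations (27) and (31) then reproduce the growing mode of the closed integral given there, with the conserved quantity identified as $\frac34\epsilon^3\partial_i\hat R$. The second mode of Ref. [3] corresponds to $\dot\chi\propto a^{-3}$, which our condition at the big bang excludes.

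With collisionless matter, write $Y=\sum_j\mathcal I^{2j}(1-\mathcal I1)$. This shows $Y\ge1-\alpha>0$, and Eq. (28) then gives $Y\le1$. The remainder of the series after $j=J$ is $(-\mathcal I)^{J+1}Y$. Consequently

$$0<(-1)^J(\Phi-\Phi_J)\le\alpha^{J+1}(1-\Phi_0). \tag{32}$$

Successive truncations enclose the exact value from alternate sides. For a collisionless fraction of at most $0.41$, as for standard neutrinos, $\alpha<0.27$.

The case $J=0$ has a direct physical meaning. For a given expansion history and primordial curvature, free streaming always increases the leading large-scale density gradient. This holds for all particle masses and all admissible equations of state.

### B. Radiation, dust and massless neutrinos

Let $\Lambda=0$, and let a fraction $R_\nu$ of the radiation be collisionless. Choose $a=1$ at equality, and the unit of time so that $a^4H^2=1+a$. Then $M^2=\mu/a^4$ with $\mu=8R_\nu/5$.

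In the variable $\xi=\sqrt{1+a}$, Eqs. (25) and (27) become

$$(a^2\chi_\xi)_\xi+4\mu\chi=4a^2,\qquad \Phi=1-\frac{\xi\chi_\xi}{2a},\qquad a=\xi^2-1 . \tag{33}$$

Define

$$\ell=\sqrt{1-4\mu},\qquad \Psi_\pm=a^{-1/2}\left(\frac{\xi+1}{\xi-1}\right)^{\pm\ell/2},\qquad \chi_\pm=(\xi\mp\ell)\,\Psi_\pm .$$

From $\partial_\xi\ln\Psi_\pm=-(\xi\pm\ell)/a$ we find

$$a^2\partial_\xi\chi_\pm=-4\mu a\Psi_\pm,\qquad \partial_\xi(a\Psi_\pm)=\chi_\pm .$$

Hence $\chi_\pm$ solve the homogeneous equation, and $a^2(\chi_+\partial_\xi\chi_--\chi_-\partial_\xi\chi_+)=8\mu\ell$. The solution which is $O(a^2)$ at the big bang is

$$\chi=\frac1{2\mu\ell}\int_1^\xi\left[\chi_+(z)\chi_-(\xi)-\chi_-(z)\chi_+(\xi)\right](z^2-1)^2\,dz .$$

Differentiating and inserting the result into Eq. (33), we obtain the sum of the series in Eq. (30):

$$\begin{gathered}
\Phi=1-\frac{2\xi}{a^{5/2}}\int_1^\xi(z^2-1)^{3/2}\left[\cosh\ell\Delta-z\,\frac{\sinh\ell\Delta}{\ell}\right]dz,\\
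\Delta=\frac12\ln\frac{(z+1)(\xi-1)}{(z-1)(\xi+1)} .
\end{gathered} \tag{34}$$

The values $\ell=0$ and $\ell=1$ are included by continuity. For $R_\nu>5/32$, $\ell$ is imaginary and the hyperbolic functions become trigonometric. This is the threshold for superhorizon oscillations known from the pure radiation era [18].

In linear theory, the Poisson equation identifies $\Phi$ with the ratio of the Bardeen curvature potential to the primordial curvature perturbation, up to sign convention. Equation (34) thus gives that potential through equality, exactly in $R_\nu$. It replaces the approximations of Refs. [10,11].

For $R_\nu=0$, the bracket in Eq. (34) equals $[(z^2-1)/a]^{1/2}$. Then

$$\Phi_0=1-\frac{2\xi}{a^3}\int_1^\xi(z^2-1)^2dz ,$$

which is the known solution for dust and radiation [1].

In the radiation era, $a\ll1$, we have $e^{2\Delta}\simeq a/(z^2-1)$. The integral becomes elementary:

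$$\Phi\to1-\frac8{25-\ell^2}=\frac{10+4R_\nu}{15+4R_\nu}. \tag{35}$$

This agrees with the standard adiabatic initial condition [19].

In the matter era, $a\gg1$, the estimate below Eq. (28) gives $\chi=O(a)$. Hence $Y\to1$ and $\chi\simeq2a/5$. Now $\Phi-\Phi_0=2\mu\xi a^{-3}\int_1^\xi\chi\,dz$, and $\Phi_0=\frac35+\frac2{15a}+O(a^{-2})$. Therefore

$$\Phi=\frac35+\frac2{15a}\left(1+\frac{16}5R_\nu\right)+o(a^{-1}). \tag{36}$$

The limit is that of dust. For $R_\nu\simeq0.41$, the leading correction is about $2.3$ times its perfect-fluid value.

## V. Summary

We have constructed exact inhomogeneous solutions of Einstein's equations with several fluids and collisionless species as convergent gradient series. The primordial metric and abundances are arbitrary analytic functions. Each order is a time integral over lower orders, and the series converges from the big bang until the horizon reaches a fixed fraction of the inhomogeneity scale.

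For adiabatic data, Eq. (30) extends the growing mode of the Zimdahl–Pavón formula to nonlinear amplitudes, spatial curvature, several components and free streaming, with a uniform error bound. For radiation, dust and massless neutrinos its time dependence is the single integral (34).

## References

[1] H. Kodama and M. Sasaki, Prog. Theor. Phys. Suppl. **78**, 1 (1984).

[2] G. F. R. Ellis and M. Bruni, Phys. Rev. D **40**, 1804 (1989).

[3] W. Zimdahl and D. Pavón, *Covariant cosmological perturbation dynamics in the large-scale limit*, arXiv preprint (April 1998).

[4] E. M. Lifshitz and I. M. Khalatnikov, Adv. Phys. **12**, 185 (1963).

[5] D. S. Salopek and J. R. Bond, Phys. Rev. D **42**, 3936 (1990); G. L. Comer, N. Deruelle, D. Langlois and J. Parry, Phys. Rev. D **49**, 2759 (1994).

[6] D. H. Lyth, K. A. Malik and M. Sasaki, JCAP 05 (2005) 004; D. Langlois and F. Vernizzi, Phys. Rev. Lett. **95**, 091303 (2005).

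[7] I. M. Khalatnikov, A. Yu. Kamenshchik, M. Martellini and A. A. Starobinsky, JCAP 03 (2003) 001.

[8] *Cosmological long-wavelength solutions in non-adiabatic multi-fluid systems*, arXiv:2512.22531.

[9] S. Weinberg, *Non-Gaussian correlations outside the horizon II: the general case*, arXiv:0810.2831.

[10] W. Hu and N. Sugiyama, Astrophys. J. **444**, 489 (1995), astro-ph/9407093.

[11] S. Bashinsky and U. Seljak, Phys. Rev. D **69**, 083002 (2004), astro-ph/0310198.

[12] D. Saito and A. Naruko, *Anisotropic separate universe: long-wavelength perturbations and conserved quantities*, arXiv:2607.11814.

[13] K. Anguige and K. P. Tod, Ann. Phys. (N.Y.) **276**, 257 (1999).

[14] K. Anguige, Ann. Phys. (N.Y.) **282**, 395 (2000), gr-qc/9903018.

[15] L. Andersson and A. D. Rendall, Commun. Math. Phys. **218**, 479 (2001), gr-qc/0001047.

[16] M. Nagumo, Japan. J. Math. **18**, 41 (1942).

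[17] C. W. Misner, Astrophys. J. **151**, 431 (1968); S. Weinberg, Phys. Rev. D **69**, 023503 (2004).

[18] A. K. Rebhan and D. J. Schwarz, Phys. Rev. D **50**, 2541 (1994).

[19] C.-P. Ma and E. Bertschinger, Astrophys. J. **455**, 7 (1995).
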